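# Communication for Omniscience and Successive Omniscience with Almost Quadratically Many Entropy Evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In communication for omniscience (CO), $n$ users with correlated observations broadcast until each of them knows the whole source. The best known method for minimizing their sum-rate costs as much as $n$ parametric submodular function minimizations. We give a randomized exact algorithm that replaces this factor $n$ by $n^{o(1)}$ for every source. It returns the minimum sum-rate, an optimal rate vector and the principal sequence of partitions. For integer-valued entropies the factor is polylogarithmic, and non-parametric minimization suffices. We also prove that $\Omega(n^2)$ entropy evaluations are necessary, which determines the number of evaluations needed for CO as $n^{2+o(1)}$.

For successive omniscience (SO), the same computation yields a hierarchy of complementary subsets with an optimal local rate vector for each.

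## I. Introduction

Each user in a set $V$ of size $n$ observes one component of a discrete multiple source. The users broadcast over a noiseless channel until all of them can reconstruct all components. This is *communication for omniscience (CO)* [1], and its basic computational problem is to find the least total broadcast rate.

Polynomial algorithms based on submodular function minimization (SFM) were given for linear sources in [2], [3]. For general sources, the answer can be read from the principal sequence of partitions (PSP), which takes $O(n^2)$ SFM calls [4], [5]. The PAR algorithm of Ding, Sadeghi and Rakotoarivelo [6] finds the PSP in time $O(n\cdot\mathrm{PSFM}(n))$, where PSFM is the cost of a parametric SFM. Their bound is written with SFM in place of PSFM because the two costs agree for push-relabel methods [7]. Kolmogorov [8] had obtained the analogous bound for graphs.

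Two recent results bear on this bound. Ene and Nguyen [9] solve SFM in strongly polynomial time with $O(n^2\log n)$ evaluations. Chandrasekaran and Sagar [10], building on [11], compute the PSP of a graph with polynomially bounded capacities by polylogarithmically many maximum flows. Their flow networks are built from the edges of the graph. For a general entropy function we know of no improvement on the factor $n$, even for a single Dilworth truncation.

The main purpose of this paper is to remove that factor. With $\Lambda=2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$, we prove the following.

- A Dilworth truncation takes time $\Lambda\cdot\mathrm{SFM}(n)$ (Theorem 2).
- The PSP, the minimum sum-rate and an optimal rate vector take time $\Lambda\cdot\mathrm{PSFM}(n)$ (Theorem 3).
- For integer-valued entropies they take polylogarithmically many SFM times (Theorem 4).
- The number of entropy evaluations needed to find the minimum sum-rate is $n^{2+o(1)}$ (Theorem 5).

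The upper bounds carry over to successive omniscience (SO) [12].

Our main tool finds all nearly tight constraints of a rate vector at once. It uses three known ideas: Quanrud's shrinking of nested minimization problems by a size penalty [13], growth by random sampling in the spirit of Meyerson [14], and the random ball carving of Linial and Saks [15].

Section II reviews CO. Section III develops the algorithms and the lower bound, and Section IV treats SO. The appendices contain the remaining proofs.

## II. Communication for Omniscience

Let $H(X)$ be the joint entropy of the components observed by $X\subseteq V$. An algorithm accesses the source only by evaluating $H$.

### A. Minimum Sum-rate Problem

Write $r(X)=\sum_{i\in X}r_i$. A rate vector $r$ attains omniscience if and only if $r(X)\ge H(V)-H(V\setminus X)$ for all $X\subsetneq V$ [1]. With $\Pi(U)$ denoting the set of partitions of $U$, the minimum sum-rate is [4], [5]
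$$R_{\rm CO}(V)=\max_{\mathcal P\in\Pi(V),\,|\mathcal P|>1}\ \sum_{C\in\mathcal P}\frac{H(V)-H(C)}{|\mathcal P|-1}.\tag{1}$$

### B. Existing Results

*1) Preliminaries.* We write $\mathcal P\preceq\mathcal P'$ if $\mathcal P$ refines $\mathcal P'$, and $F[\mathcal P]=\sum_{C\in\mathcal P}F(C)$.

Let $\mathrm{SFM}(m)$ be the time to minimize a submodular function $F$ on $m$ elements. Let $\mathrm{PSFM}(m)\ge \mathrm{SFM}(m)$ be the time to find the largest minimizer of $F(S)-t|S|$ for every real $t$. Both include the evaluations of $F$, each of which will cost $O(1)$ entropy evaluations and $O(n)$ arithmetic operations. We assume that $\mathrm{SFM}(m)/m^2$ and $\mathrm{PSFM}(m)/m^2$ are nondecreasing, as they are for the known general bounds.

The *load* of an algorithm is the sum of $m^2$ over its minimization calls. A load of $Ln^2$ therefore costs $O(L)$ minimizations on $O(n)$ elements. All other work below is $\tilde O(n)$ operations per unit of the stated load. Largest minimizers are available at polylogarithmic overhead (Appendix A).

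The notation $\tilde O$ hides powers of $\log n$, also in subproblems. Randomized statements hold with probability $1-n^{-c}$ for any fixed $c$, unless another probability is given. We use polynomially many such statements and abort any run that exceeds its bound.

*2) Dilworth Truncation.* For real $\alpha$ and nonempty sets $X,U\subseteq V$, put
$$f_\alpha(X)=\alpha-H(V)+H(X),\qquad \hat f_\alpha(U)=\min_{\mathcal P\in\Pi(U)}f_\alpha[\mathcal P].\tag{2}$$
With $\hat f_\alpha(\emptyset)=0$, the function $\hat f_\alpha$ is submodular [16].

A vector $r$ on $U$ is *feasible at* $\alpha$ if its *slack* $s(X)=f_\alpha(X)-r(X)$ is nonnegative for all nonempty $X\subseteq U$. Its *gap* is
$$\hat f_\alpha(U)-r(U)=\min_{\mathcal P\in\Pi(U)}s[\mathcal P].$$
A feasible vector is *optimal* if its gap is zero, and *tight* if $s(U)=0$. The constant vector $r_i=\min\{0,\alpha-H(V)\}$ is feasible. The CoordSat algorithm [5] finds an optimal vector with $|U|$ SFM calls.

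*3) Principal Sequence of Partitions.* Call $C$ *connected at* $\alpha$ if $f_\alpha(C)=\hat f_\alpha(C)$. We use the following facts from [17], [18].

- The maximal connected subsets of $U$ form the coarsest minimizer $\mathcal Q_\alpha(U)$ of (2).
- A connected set stays connected when $\alpha$ increases. Hence blocks can only grow with $\alpha$ and with $U$.
- Contracting a set that is connected at $a$ to a single user preserves $\mathcal Q_\alpha(U)$ for $\alpha\ge a$.

The *PSP* of $U$ is the chain of partitions $\mathcal Q_\alpha(U)$ together with the *critical points* at which it changes. The finest minimizers used in [6] give the same chain. The least $\alpha$ at which $V$ is connected is $R_{\rm CO}(V)$, and a tight vector at that value is an optimal rate vector for CO [5].

Two elements are *joined in $U$ at* $\alpha$ if one block of $\mathcal Q_\alpha(U)$ contains both. Otherwise they are *separated*, including when one of them lies outside $U$.

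## III. Covering Approach

### A. Observations

**Proposition 1.** Let $r$ be feasible on $U$ at $\alpha$, with slack $s$ and gap at most $G$.

(a) For $\theta\ge0$, every block of $\mathcal Q_{\alpha+\theta}(U)$ has slack at most $G+n\theta$.

(b) Every nonempty $C\subseteq U$ is connected at $\alpha+s(C)$. If $\theta\ge n\,s(C)$, adding $(s(C)+\theta)/|C|$ to each coordinate in $C$ gives a tight vector on $C$ at $\alpha+\theta$.

(c) If $U$ is split into unions $U_i$ of blocks of a minimizer of (2), then any optimal vectors on the $U_i$ concatenate to an optimal vector on $U$.

*Proof.* (a) The slacks of these blocks sum to at most $\hat f_{\alpha+\theta}(U)-r(U)\le G+n\theta$.

(b) If $\theta\ge s(C)$ and $\mathcal P\in\Pi(C)$ has at least two blocks, then $f_{\alpha+\theta}[\mathcal P]\ge r(C)+2\theta\ge f_{\alpha+\theta}(C)$. For the second claim, a proper subset of $C$ gains at most $(1-1/|C|)(s(C)+\theta)\le\theta$.

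(c) We have $\hat f_\alpha(U)=\sum_i\hat f_\alpha(U_i)$. Submodularity then forces $\hat f_\alpha(X)=\sum_i\hat f_\alpha(X\cap U_i)$ for all $X\subseteq U$, which gives feasibility and optimality. ∎

Thus a vector of small gap locates the blocks among the sets of small slack. Such sets can be well hidden.

**Example 1.** Let $n\ge3$, let $\mathsf W$ be uniform on $\mathbb F_q^2$ with $q\ge n$, and give the users pairwise independent linear forms in $\mathsf W$. In units of $\log q$ we have $H(X)=\min\{|X|,2\}$, and (1) gives $R_{\rm CO}(V)=n/(n-1)$. Now give two users $u,v$ the same form. Only $H(\{u,v\})$ changes, yet $R_{\rm CO}(V)$ becomes $(n-1)/(n-2)$.

### B. Covering Property

**Definition 1.** A *slack function* is a nonnegative function $s$ on nonempty sets that is submodular on intersecting pairs. A nonempty set $K$ is *$\delta$-solid* if $s(K)\le\delta|K|$ and $s(K)\le s(X)+\delta|K\setminus X|$ for all nonempty $X\subseteq K$.

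This is a variant of the solid sets of [19]. Every set with $s(K)\le\delta$ is $\delta$-solid. Every slack function satisfies
$$s(X\cup Y),\ s(X\cap Y)\le s(X)+s(Y)\qquad\text{if }X\cap Y\ne\emptyset.\tag{3}$$

**Theorem 1.** There is a number $\Gamma=\log^{O(1)}n$ with the following property. Given a slack function on $m\le2n$ elements and $\delta\ge0$, a randomized algorithm of load $\tilde O(m^2)$ returns disjoint sets of total slack at most $\Gamma\delta m$. Any fixed $\delta$-solid set is contained in one of them with high probability.

The proof is in Appendix B. Together with Proposition 1(a), (b), it gives the following.

**Corollary 1.** Let $r$ have gap at most $G$ on $U$ at $\alpha$, and let $\theta\ge0$. With load $\tilde O(|U|^2)$ we can find a partition $\mathcal A\succeq\mathcal Q_{\alpha+\theta}(U)$ with $s[\mathcal A]\le\Gamma n(G+n\theta)$. Its parts are connected at $\alpha+\Gamma n(G+n\theta)$.

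**Lemma 1.** From a feasible vector on $U$ with gap at most $G$, one with gap at most $G/2$ can be found with load $\tilde O(|U|^2)$.

*Proof.* Let $m=|U|$ and $L=\lceil4\Gamma\log_2(2n)\rceil$. For nonempty $T\subseteq U$ put $\tau=G/(L|T|)$. We first find sets of total slack at most $2\Gamma G/L$ such that raising $r$ by $\tau$ on all uncovered elements of $T$ preserves feasibility.

Let $b=\lceil m/|T|\rceil$ and $\delta=\tau/b$. Attach $b-1$ new elements, called leaves, to each element of $T$. There are now at most $2m$ elements. Setting $s(\emptyset)=\alpha-H(V)$ makes $s$ submodular on all pairs. Define the slack function
$$s^+(S)=s(S\cap U)+(\delta+|s(\emptyset)|)\cdot\#\{\text{leaves in }S\text{ attached to an element outside }S\}.$$
Apply Theorem 1 to $s^+$ and $\delta$, and keep the nonempty intersections of its output with $U$. Their total slack is at most $2\Gamma\delta m\le2\Gamma G/L$.

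To check feasibility, fix a maximal vector $y$ supported on $T$ such that $0\le y\le\tau$ and $r+y$ is feasible. If $t\in T$ has $y_t<\tau$, then some $K\ni t$ has $s(K)=y(K)$. Hence $s(K)\le\tau|K\cap T|$, and $s(K)-s(X)\le\tau|(K\setminus X)\cap T|$ for nonempty $X\subseteq K$.

Let $X^+$ denote $X$ together with its leaves. For nonempty $S\subseteq K^+$ and $X=S\cap U$, the value $s^+(S)-\delta|S|$ is at least $s(X)-\delta|X^+|$ if $X\neq\emptyset$, and at least $0$ otherwise. So $K^+$ is $\delta$-solid, and $t$ is covered. Every uncovered $t\in T$ therefore has $y_t=\tau$, as required.

Now start with $T=U$. If at least half of $T$ is uncovered, raise $r$ there, which lowers the gap by at least $G/(2L)$. Otherwise replace $T$ by its uncovered part and repeat. If $T$ becomes empty, the sets found cover $U$ with total slack at most $G/2$. Merging intersecting ones by (3) shows that the gap is already at most $G/2$. So $L$ runs of this process suffice. ∎

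### C. Exact Method

Lemma 1 reaches an optimal vector only in the limit. To terminate for arbitrary real entropies, we must be able to lower the gap by many orders of magnitude in one step. We use two routines proved in Appendix A.

**Lemma 2.** For a slack function on $m$ elements and $0<\beta\le1/2$, load $\tilde O(m^2/\beta)$ suffices to find a set $C$ with $|C|\ge(1-\beta)m$ and
$$s(C)\le m\cdot\min\{s(S):|S|\ge(1-\beta/2)m\}.$$

**Lemma 3.** Let $X$ and $C$ be disjoint. Given an optimal vector on $X$ and a tight vector on $C$ at the same $\alpha$, an optimal vector on $X\cup C$ can be found with load $\tilde O(|X\cup C|^2)$.

Put $B=\lceil2^{\sqrt{\log n\log\log n}}\rceil$ and $\kappa=4\Gamma n^3$. We may assume that $n$ is large enough that $B\ge36$.

**Algorithm 1: TRUNC$(U,\alpha)$.** Let $m=|U|$. If $m\le B$, run CoordSat. Otherwise put $\omega=m^2/B^2$ and $M=U$, take any feasible $r$, and set $\theta=s(U)+1$. Repeat the following *epoch*, at whose start $r$ has gap at most $\kappa^3\theta$ on $M$ at $\alpha$.

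1. *Classes.* Put $\epsilon=\theta/\kappa^2$. Subtract $\epsilon$ from each coordinate of $r$, making it feasible at $\alpha-\epsilon$. Reduce its gap there to $\epsilon/\kappa$ by $O(\log n)$ uses of Lemma 1. Corollary 1 gives a partition $\mathcal C\succeq\mathcal Q_{\alpha-\epsilon}(M)$ of total slack at most $\epsilon/n$. Call its parts *classes*, and let $[u]$ be the class of $u$.

   By Proposition 1(b), each class is connected at $\alpha-\epsilon/2$ and has a known tight vector at $\alpha$. On any union $X$ of classes, $r$ has gap at most $2n\epsilon$ at $\alpha$. So Corollary 1 provides on request a partition $\mathcal A(X)$ such that
   $$\mathcal A(X)\succeq\mathcal Q_{\alpha+\theta/\kappa}(X),\quad\text{and its parts are connected at }\alpha+\theta.\tag{4}$$
   These parts are again unions of classes.

2. *Splitting.* Replace $M$ by the largest part of $\mathcal A(M)$, and set the other parts aside. If $|M|\le m/2$, set $M$ aside too and stop.

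3. *Descent.* Take a random order $u_1,u_2,\dots$ of $M$, and put $D_t=[u_1]\cup\dots\cup[u_t]$. Start with $U_0=M$ and $t_0=0$.

   While $g_j=|U_j|>2m/B$, put $\beta_j=\omega/g_j^2<1/4$. Let $A(t)$ be the largest part of $\mathcal A(U_j\setminus D_t)$, with $A(t_j)=U_j$ and $A(|M|)=\emptyset$. Find by bisection a $t>t_j$ with
   $$|A(t-1)|\ge(1-\beta_j)g_j>|A(t)|.$$
   If $|A(t)|\ge(1-2\beta_j)g_j$, continue with $U_{j+1}=A(t)$ and $t_{j+1}=t$. Otherwise *remove* $[u_t]$ from $M$, replace $\theta$ by $\epsilon$, and begin a new epoch.

4. *Ascent.* Let $U_J$ be the last set built. Start with $a=\alpha$ and $C=\emptyset$. For $j=J,\dots,0$, call TRUNC$(U_j\setminus C,a)$ and add $C$ by Lemma 3, obtaining an optimal vector on $U_j$ at $a$.

   If $j\ge1$, apply Lemma 2 to the slack of this vector with $\beta=\beta_{j-1}$. Let $C$ be the set returned and $\zeta_j$ its slack. Raise $a$ by $n\zeta_j$, and obtain a tight vector on $C$ from Proposition 1(b).

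5. *Update.* Put $\zeta=\max_j\zeta_j$. If $\zeta=0$, the last vector is optimal on $M$ at $\alpha$, so stop. If $0<\zeta<\theta$, replace $r$ by that vector with $a-\alpha$ subtracted from each coordinate. Replace $\theta$ by $\min\{\theta,\zeta\}/\kappa^2$.

After stopping, solve the sets put aside recursively. Then undo the splittings by Proposition 1(c) and the removals by Lemma 3, in reverse order.

**Theorem 2.** For $U\subseteq V$ and real $\alpha$, an optimal vector on $U$, the value $\hat f_\alpha(U)$ and the partition $\mathcal Q_\alpha(U)$ can be found by ordinary SFM calls of load $\Lambda|U|^2$.

*Proof.* The gap invariant is preserved. If the vector of Step 1 is kept, its gap is at most $2n\epsilon$ and the new $\theta$ is $\epsilon$. Otherwise the gap is at most $n(a-\alpha)\le n^3\zeta$ and the new $\theta$ is $\zeta/\kappa^2$. Thus TRUNC returns an optimal vector when it terminates. Corollary 1 with $G=\theta=0$ then gives $\mathcal Q_\alpha(U)$.

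*A potential.* Consider the state after Step 2 of an epoch, and use primes for the state after Step 2 of the next. For $0<x\le\theta$, let $[u]_x$ be the block of $u$ in the finest common coarsening of $\mathcal C$ and $\mathcal Q_{\alpha-x}(M)$. Note that $[u]_x=[u]$ for $x\ge\epsilon$. For each ordered pair $v,w\in M$, define
$$E_{vw}(x)=\{u\in M:\ v,w\text{ are separated in }M\setminus[u]_x\text{ at }\alpha+x\}.$$
This set contains $v$, grows as $x$ decreases, and does not depend on the order drawn in Step 3. It has two further properties.

(i) *If $t\ge1$ and $u_1,\dots,u_t\notin E_{vw}(x)$, then $v,w$ are joined in $M\setminus D_t$ at $\alpha+\kappa x$.*

Take an optimal vector on $M$ at $\alpha-x$. It is also optimal on each $M\setminus[u_i]_x$. By Proposition 1(a), each of these sets has a subset of slack at most $2nx$ containing $v,w$. Their intersection has slack at most $2n^2x$ by (3), and Proposition 1(b) applies.

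(ii) *If $v,w\in M'$, then $E_{vw}(\theta')\subseteq E'_{vw}(\theta')$.*

Each $[u]_{\theta'}$ is connected at $\alpha-\epsilon'$. A class is removed only when $\theta'=\epsilon$, and it is then one of the sets $[u]_{\theta'}$. So each $[u]_{\theta'}$ is disjoint from $M'$ or lies in one class of $M'$. For $u\in E_{vw}(\theta')$ the first case is impossible, since $M'$ is connected at $\alpha+\theta'$. The second case gives $u\in E'_{vw}(\theta')$.

By (ii), the potential
$$\Phi=\sum_{v,w\in M}\Big(1+\ln\frac{m}{|E_{vw}(\theta)|}\Big)\le m^2(1+\ln m)$$
never increases.

*The number of epochs.* Call a pair *lost* if it is not contained in $M'$. Call it *changed at* $x$ if the first element of $E_{vw}(x)$ in the random order lies outside $E_{vw}(\theta)$. We claim that at least $\omega/8$ pairs are lost or changed at $\theta'$.

By (4) and induction on $j$, a subset of $M\setminus D_{t_j}$ that meets $U_j$ and is connected at $\alpha+\theta/\kappa$ lies in $U_j$. Also $\kappa\theta'\le\theta/\kappa$. Hence, for $t\ge t_j$, elements of $U_j$ that are separated in $U_j\setminus D_t$ at $\alpha+\kappa\theta'$ are separated in $M\setminus D_t$ at that value.

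Suppose that $[u_t]$ is removed. Comparing $|A(t-1)|$ and $|A(t)|$ shows that at least $(1-\beta_j)\beta_jg_j^2\ge\omega/2$ pairs in $A(t-1)$ are separated in $M\setminus D_t$ at $\alpha+\kappa\theta'$. For such a pair, (i) puts one of $u_1,\dots,u_t$ in $E_{vw}(\theta')$. None of $u_1,\dots,u_{t-1}$ lies in $E_{vw}(\theta)$, because $A(t-1)$ is connected at $\alpha+\theta$. So either the pair is changed, or $u_t\in E_{vw}(\theta')$ and the pair is lost by (ii).

Suppose instead that Step 5 is reached, with $\zeta=\zeta_j>0$. At step $j$ of the ascent, Lemma 2 shows that every subset of $U_j$ with at least $(1-\beta_{j-1}/2)g_j$ elements has slack at least $\zeta/n>n\kappa\theta'$. By Proposition 1(a) and $a\ge\alpha$, all blocks of $\mathcal Q_{\alpha+\kappa\theta'}(U_j)$ have fewer elements than this. So at least $\beta_{j-1}g_j^2/2\ge\omega/8$ pairs in $U_j$ are separated in $M\setminus D_{t_j}$ at $\alpha+\kappa\theta'$. They are joined there at $\alpha+\theta$, so they are changed by (i). This proves the claim.

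For fixed $x$, the expected number of pairs changed at $x$ is
$$\Delta(x)=\sum_{v,w\in M}\Big(1-\frac{|E_{vw}(\theta)|}{|E_{vw}(x)|}\Big).$$
By (ii) and $\ln y\ge1-1/y$, the drop in $\Phi$ is at least $\Delta(\theta')$. It is also at least the number of lost pairs.

The families $(E_{vw}(x))_{v,w}$ form a finite chain, along which a changed pair stays changed. Apply Markov's inequality to the largest family with $\Delta(x)<\omega/32$. With probability at least $1/2$, fewer than $\omega/16$ pairs are changed at every such $x$. In that event, either $\Delta(\theta')\ge\omega/32$ or at least $\omega/16$ pairs are lost. Thus $\Phi$ drops by at least $\omega/32$, and there are $O(B^2\log n)$ epochs with high probability.

*The load.* We have $g_{j+1}^2\le g_j^2-\omega$, so $J\le B^2$ and $g_{J-i}^2\ge i\omega$. Apart from recursive calls, an epoch has load $\tilde O(B^4m^2)$.

The calls in Step 4 have sizes at most $g_J$ and $3\omega/g_j$ for $j<J$. Each size is at most $2m/B$, and their squares sum to $O(\omega\log n)$. The sets put aside are disjoint and have size at most $m/2$, so their squared sizes sum to at most $m^2/2$.

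Let $\lambda(m)$ be the worst ratio of load to squared size over sizes at most $m$. Then
$$\lambda(m)\le\tilde O(B^6)+\tfrac12\lambda(m)+O(\log^2n)\,\lambda(2m/B).$$
This gives $\lambda(n)\le B^6(\log n)^{O(\log n/\log B)}=2^{O(\sqrt{\log n\log\log n})}$. ∎

Outside the SFM calls, the algorithm only adds, compares, and scales by integers of polynomial size. The reduction is therefore strongly polynomial.

### D. Parametric Method

The PAR algorithm adds all $n$ users one at a time. We will use its step for only $n^{o(1)}$ users per subproblem.

**Lemma 4** (the step of [6]). Given $\mathcal Q_t(Y)$ for all $t\in[a,b)$ and a user $u\notin Y$, we can find $\mathcal Q_t(Y\cup\{u\})$ on $[a,b)$ by SFM and PSFM calls of load $\tilde O((|Y|+1)^2)$.

*Proof.* The user $u$ is fused with the largest minimizer of $f_t(\{u\}\cup\bigcup\mathcal S)-f_t[\mathcal S]$ over $\mathcal S\subseteq\mathcal Q_t(Y)$. The other blocks are unchanged.

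Since the block of $u$ grows with $t$, we find it at $a$ and at all critical points of $Y$ in the interval by divide and conquer. The ground sets on each level are disjoint. Between consecutive points, the objective is a fixed submodular function minus $t|\mathcal S|$, up to a term independent of $\mathcal S$. One PSFM call per interval, again on disjoint ground sets, completes the task. ∎

Let $m=|U|>B$ and $z=\lceil m/B\rceil$. Call $v$ *merged* in $X$ at $t$ if its block in $\mathcal Q_t(X)$ is not a singleton. Let $\alpha(v)$ be the least $t$ at which $v$ is merged in $U$, and let $\alpha^*$ be the $z$th smallest of these values. Define
$$\mu_b(X)=\sum_{v\in X}f_b(\{v\})-\hat f_b(X)=\int_{-\infty}^b\big(|X|-|\mathcal Q_t(X)|\big)\,dt.\tag{5}$$
The first expression shows that $\mu_b$ is supermodular. The second holds because $\hat f_t(X)$ has slope $|\mathcal Q_t(X)|$.

**Lemma 5.** Given $b\ge\alpha^*$, with $\tilde O(1)$ uses of Theorem 2 we can either find $a$ with $a<\alpha^*\le(a+b)/2$, or conclude that $\alpha^*=b$ and find $\{v:\alpha(v)<b\}$.

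*Proof.* By (5), $\mu_b(U)>\mu_b(U\setminus Y)$ exactly when $Y$ contains some $v$ with $\alpha(v)<b$. Bisection in a random order therefore draws such a $v$ uniformly from a candidate set, which is initially $U$. Also by (5), the number $d=\mu_b(U)-\mu_b(U\setminus\{v\})$ lies between $b-\alpha(v)$ and $n(b-\alpha(v))$.

Compute $\mathcal Q_t(U)$ at $t=b-2^id/n$ for $0\le i\le\lceil\log_22n\rceil$. Counting merged elements compares each of these values with $\alpha^*$. There are three cases.

- If some are below $\alpha^*$ and some are not, the largest one below $\alpha^*$ serves as $a$.
- If all are below $\alpha^*$, discard the candidates merged at the largest value.
- If none is below $\alpha^*$, discard the candidates not merged at the smallest value.

A discard eliminates $v$ and all candidates on one side of it, so there are $O(\log n)$ draws. Elements with $\alpha(v)=\alpha^*$ are never discarded. Hence, if no candidate with $\alpha(v)<b$ remains, then $\alpha^*=b$. The third case has then never occurred, and the discarded elements form the required set. ∎

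**Theorem 3.** For every source, the PSP of $V$, the minimum sum-rate and an optimal rate vector can be found in time $\Lambda\cdot\mathrm{PSFM}(n)$.

*Proof.* We compute the PSP of a set $U$ of possibly contracted users. If $m\le B$, add the users one at a time by Lemma 4 on $[-1,H(V)+1)$, which contains all critical points. Otherwise we find the PSP up to some $b\ge\alpha^*$, contract $\mathcal Q_b(U)$, and repeat. Each such *sweep* removes at least $z/2\ge m/(2B)$ elements.

A sweep maintains $b\ge\alpha^*$ and a set $X\subseteq U$. The elements merged in $X$ at some $t<b$ are known, and there are fewer than $z$ of them. Initially $b=H(V)$ and $X=\emptyset$. One iteration runs as follows.

1. Apply Lemma 5. If $\alpha^*=b$, recurse on the fewer than $z$ elements returned, compute $\mathcal Q_b(U)$, and end the sweep.

2. Otherwise let $a$ be the largest value returned so far in this sweep. It satisfies $a<\alpha^*\le b'$, where $b'=(a+b)/2$. Let $\mathcal D$ consist of the blocks of $\mathcal Q_a(U)$ not contained in $X$, and delete their elements from $X$.

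3. If $|\mathcal D|\le B$, obtain the PSP of $X$ below $b$ and that of $U$ up to $a$ by two recursive calls on fewer than $z$ elements. Contract $\mathcal Q_a(U)$, and add the members of $\mathcal D$ by Lemma 4. Compute $\mathcal Q_b(U)$ and end the sweep.

4. Otherwise divide $\mathcal D$ into $B$ groups of nearly equal cardinality. Evaluate $\mu_b$ with $\mathcal Q_a(U)$ contracted, and add to $X$ the group that increases $\mu_b(X)$ least. Compute $\mathcal Q_{b'}(X)$ and recurse on its merged elements, without the contraction. This gives the PSP of $X$ up to $b'$. Replace $b$ by the least $t\le b'$ at which $X$ has at least $z$ merged elements, or by $b'$ if there is none.

Step 4 preserves the invariant, because an element merged in $X$ is merged in $U$.

To bound its recursive call, note that after contraction the integrand in (5) vanishes for $t\le a$. So $\mu_b(U)\le m(b-a)$, and $\mu_b(X)\le z(b-a)$ before the addition. By supermodularity, the $B$ possible increases sum to at most $\mu_b(U)$. Hence $\mu_b(X)\le2z(b-a)$ afterwards. The integrand is nondecreasing, so it is at most $4z$ at $b'$. At most $8z$ contracted elements, and thus at most $9z\le18m/B$ elements of $U$, are merged in $X$ at $b'$.

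Since $a$ never decreases, each iteration multiplies $|\mathcal D|$ by at most $1-1/(2B)$. A sweep therefore has $O(B\log n)$ iterations, each using Theorem 2 $\tilde O(B)$ times. The squared sizes of all sweeps sum to at most $2Bm^2$, where $m$ is now the initial size.

The load outside recursive calls is thus $\tilde O(B^3)\Lambda m^2$. The recursive calls have size at most $18m/B$, and their squared sizes sum to $O(m^2\log n)$. As in Theorem 2, the total load is $2^{O(\sqrt{\log n\log\log n})}m^2$. Finally, TRUNC$(V,R_{\rm CO}(V))$ gives the rate vector. ∎

### E. Complexity

Entropies are integers in coded cooperative data exchange [2], [3]. In that case Algorithm 1 is not needed.

**Theorem 4.** If $H$ is integer-valued, the PSP, the minimum sum-rate and an optimal rate vector can be found by ordinary SFM calls of load $\tilde O(n^2\log^2(H(V)+2))$.

*Proof.* Critical points are fractions with denominator below $n$. If $\alpha$ has denominator $q$, the next larger critical point is at least $1/(nq)$ away. Use Lemma 1 to reach a gap $G<1/(\Gamma n^2q)$. Corollary 1 with $\theta=0$ then returns exactly $\mathcal Q_\alpha$.

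Now bisect $[-1,H(V)]$, as is done for graphs in [10]. Treat the lower half inside each block of the midpoint partition, and the upper half with these blocks contracted. On each level, the subproblem sizes minus one sum to at most $n-1$. After $O(\log(n(H(V)+2)))$ levels, each nonsingleton subproblem has a single critical point. It is the value at which its singleton partition and its one-block partition tie. Theorem 6 below gives the rate vector. ∎

Let EO be the cost of evaluating $H$. By [9], $\mathrm{SFM}(n)=\tilde O(n^2\mathrm{EO}+n^3)$, and a PSFM takes $O(n)$ SFM calls [16]. Using [9] in both the earlier reductions and ours gives the following times, up to factors $n^{o(1)}$.

| Problem | Earlier reductions | This paper |
|---|---|---|
| Dilworth truncation, real $H$ | $n^3\mathrm{EO}+n^4$ | $n^2\mathrm{EO}+n^3$ |
| PSP and CO, integer $H\le n^{O(1)}$ | $n^3\mathrm{EO}+n^4$ | $n^2\mathrm{EO}+n^3$ |
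| PSP and CO, real $H$ | $n^4\mathrm{EO}+n^5$ | $n^3\mathrm{EO}+n^4$ |

If only entropy evaluations are counted, the exponent is two for all sources.

**Theorem 5.** The minimum sum-rate of any source can be found exactly with $n^{2+o(1)}$ entropy evaluations. Every algorithm that finds it with probability at least $2/3$ needs at least $\frac13\binom n2$ evaluations in expectation on some linear source.

*Proof.* For the upper bound we use a theorem of Jiang [20]. It minimizes a convex function in $m$ variables exactly, with $O(m\log m)$ separation calls and exponential computation, provided the minimizers form a polytope in the unit cube whose vertices each have a common denominator $m^{O(1)}$.

Apply it to the Lovász extension of a submodular function $F$ on
$$\{x\in[0,1]^m:\textstyle\sum_ix_i=\lfloor m/2\rfloor+\tfrac12\}.$$
A separation call takes $O(m)$ evaluations. For a Lagrange multiplier $t$, the optimal set is a hyperplane section of the convex hull of the minimizers of $F(S)-t|S|$. Its vertices lie on segments between $0/1$ vectors, so each has a common denominator at most $2m$.

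For an optimal $x$, both $S=\{i:x_i=1\}$ and $S'=\{i:x_i>0\}$ are minimizers at $t$. They differ, so they determine $t$. For smaller parameters the largest minimizer lies in $S$, and for all other parameters it contains $S'$. Both remaining problems have at most $m/2$ elements. Hence a PSFM takes $\tilde O(m^2)$ evaluations, and the load bound of Theorem 3 applies.

For the lower bound, run the algorithm on the first source of Example 1. For each pair $\{u,v\}$, it must evaluate $H(\{u,v\})$ with probability at least $1/3$. Otherwise it cannot be correct with probability $2/3$ on both that source and its modification. Summing over pairs gives the bound. ∎

A similar quadratic lower bound is known for finding a nontrivial minimizer of a submodular function [21].

## IV. Successive Omniscience

A nonsingleton set $C\subsetneq V$ is *complementary* if its members can first attain omniscience among themselves without raising the total rate above $R_{\rm CO}(V)$. This holds exactly when $C$ is connected at $R_{\rm CO}(V)$ [6], [12]. In [6], such sets and their rate vectors are extracted from the variables of the PAR algorithm. The PSP alone is enough.

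**Theorem 6.** From the PSP of $V$, one can compute with $O(n)$ entropy evaluations and $O(n^2)$ operations an optimal CO rate vector for $V$ and for every nonsingleton block $C$ in the PSP. The proper such blocks are complementary. No user's rate decreases from a block to a larger one.

*Proof.* At the smallest critical point $\alpha$, the vector $r_i=f_\alpha(\{i\})$ is optimal. To pass from a critical point $\alpha$ to the next one $\alpha'$, add $\alpha'-\alpha$ to one coordinate in each block of $\mathcal Q_\alpha(V)$. The vector stays tight on each of these blocks. By continuity, $\mathcal Q_\alpha(V)$ is still a minimizer at $\alpha'$, so the vector is optimal there by Proposition 1(c).

By (1), a block $C$ first appears at $\alpha_C=H(V)-H(C)+R_{\rm CO}(C)$, which is at most $R_{\rm CO}(V)$. Tightness at $\alpha_C$ gives $r(C)=R_{\rm CO}(C)$. For nonempty $X\subsetneq C$, it also gives
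$$r(X)\ge f_{\alpha_C}(C)-f_{\alpha_C}(C\setminus X)=H(C)-H(C\setminus X).$$
So the restriction of $r$ to $C$ is an optimal CO rate vector for $C$. ∎

This multi-stage SO schedule is therefore obtained within the bounds of Theorems 3 and 4.

## V. Conclusion

The factor $n$ in the complexity of CO and SO can be replaced by $n^{o(1)}$ for all sources, and by a polylogarithmic factor for integer-valued entropies. The resulting number of entropy evaluations is optimal up to these factors.

The algorithms are randomized, and their hidden factors are large. For arbitrary real entropies, the optimal evaluation count in Theorem 5 uses exponential computation inside the PSFM calls. A strongly polynomial PSFM algorithm with $\tilde O(m^2)$ evaluations would remove this limitation. We also leave open whether $\Lambda$ can be made polylogarithmic.

## Appendix A: Auxiliary Minimizations

*Largest minimizers.* Let $Z$ be the largest minimizer of $F$ on $m$ elements, and maintain a set $A\supseteq Z$. A set lies in $Z$ exactly when forcing it into the solution does not raise the minimum. So bisection in a random order either shows that $A=Z$ or finds a uniform $v\in A\setminus Z$.

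Let $e(v)>0$ be the rise caused by forcing $v$. Every minimizer of $F(S)-e(v)|S|/(2m)$ contains $Z$ and avoids all $u$ with $e(u)\ge e(v)$. Intersecting $A$ with it at least halves $|A\setminus Z|$ in expectation. Thus $O(\log^2n)$ SFM calls find $Z$.

*Closures.* The *$\delta$-closure* of a nonempty set $X$ is the largest minimizer $A$ of $s(S)-\delta|S|$ over $S\supseteq X$. It satisfies $s(A)\le s(S)+\delta(m-1)$ for every $S\supseteq X$. If a $\delta$-solid set $K$ meets a set $S$, submodularity gives
$$s(S\cup K)\le s(S)+\delta|K\setminus S|.\tag{6}$$
Hence a $\delta$-closure contains every $\delta$-solid subset of the ground set that it meets.

*Proof of Lemma 2.* Draw $u,v$ uniformly and compute $\theta=d(u,v)$, where $d(u,v)=\min\{s(S):u,v\in S\}$. The $\theta$-closure of $\{u\}$ has slack at most $m\theta$ and contains all $w$ with $d(u,w)\le\theta$.

Let $S^*$ attain the minimum in the lemma. With probability at least $3\beta/8$, we have $u\in S^*$, and $v$ is among the $\lceil\beta m/2\rceil$ elements of $S^*$ with the largest $d(u,\cdot)$. Then $\theta\le s(S^*)$, and the closure has at least $(1-\beta)m$ elements. Repeat $O(\beta^{-1}\log n)$ times, and return the closure of least slack among those that are large enough. ∎

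*Proof of Lemma 3.* Let $r$ and $r^C$ be the two vectors. For $S\subseteq X$, put
$$F(S)=f_\alpha(S\cup C)-f_\alpha(C)-r(S),\qquad\nu(S)=\min_{S'\subseteq S}F(S').$$
The function $\nu$ is submodular and nonincreasing, with $\nu(\emptyset)=0$. Let $X_i$ consist of the first $i$ elements of $X$. The greedy vector $y_i=\nu(X_i)-\nu(X_{i-1})$ satisfies $y\le0$ and $y(S)\le\nu(S)\le F(S)$. The largest minimizers defining the $\nu(X_i)$ are nested, so divide and conquer finds all of them with load $\tilde O(|X|^2)$.

Return $(r+y,r^C)$. The constraints for subsets of $X$ hold because $y\le0$. If $S$ meets $C$, then
$$f_\alpha(S)\ge f_\alpha(S\cup C)-f_\alpha(C)+f_\alpha(S\cap C)\ge(r+y)(S\setminus C)+r^C(S\cap C).$$
So the vector is feasible.

Its sum is $f_\alpha(Z\cup C)+r(X\setminus Z)$, where $Z$ is the largest minimizer of $F$. The blocks of $\mathcal Q_\alpha(X)$ have zero slack under $r$, so adding to $Z$ a block that meets it cannot increase $F$. Thus $Z$ is a union of blocks. The sum is therefore the value of a partition of $X\cup C$, and the vector is optimal. ∎

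## Appendix B: Proof of Theorem 1

Fix a power of two $k$ and a $\delta$-solid set $K$ with $k\le|K|\le2k$. We give a procedure SPLIT of load $\tilde O(m^2)$ that outputs disjoint sets $A$ with $s(A)=\tilde O(\delta|A|)$. One of them contains $K$ with probability at least $1/2$. Theorem 1 follows by running SPLIT $O(\log n)$ times for each $k$ and merging intersecting outputs by (3).

We first work in a ground set $A$ with at most $m$ elements, where $m\ge k$. Claims about $K$ assume that $K\subseteq A$. For a *scale* $\rho>0$ with $\rho\ge\delta$ and nonempty $X$, put
$$\sigma(X)=\min_{X\subseteq S\subseteq A}\big(s(S)/\rho+|S|\big).$$
This is a nondecreasing slack function with $\sigma(X)\ge|X|$. It at most doubles when $\rho$ is halved. By solidity and (6),
$$\sigma(K)\le2|K|,\qquad\sigma(X\cup K)\le\sigma(X)+2|K\setminus X|\quad\text{if }X\cap K\neq\emptyset.\tag{7}$$

A *tour* is a list of elements $t_1,t_2,\dots$ with known upper bounds on each $\sigma(\{t_i,t_{i+1}\})$. Its *length* is the sum of these bounds. By (3), skipping elements does not increase the length.

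**Lemma 6.** Take at most $p$ sets $X_i$ with $\sigma(X_i)\le\ell/p$, each containing a designated element of a tour of length at most $\ell$. Take at most $p$ disjoint sets $P_j$ with $\tau|P_j|\le\ell/p$, where $\tau\ge0$. Let $S(X,P)$ be the largest minimizer of
$$s(S)/\rho+|S|-\tau|S\cap P|\quad\text{over }X\subseteq S\subseteq A.$$
All the sets $S(X_i,P_j)$ can be found with load $\tilde O(m^2+\ell^2)$.

*Proof.* By submodularity, $S(X,P)$ grows with $X$ and $P$. Comparison with a set attaining $\sigma(X)$ gives $|S(X,P)|\le\sigma(X)+\tau|P|$.

Number the $X_i$ along the tour. Place $X_i$ on a line at its tour position plus $i\ell/p$, and place $P_j$ at $j\ell/p$. All positions lie in $[0,2\ell]$. By (3), the union $X$ of the $X_i$ in an interval of length $b$ has $\sigma(X)\le b+\ell/p$. Likewise, the union $P$ of the $P_j$ in such an interval has $\tau|P|\le b+\ell/p$.

Halve $[0,2\ell]$ repeatedly until $b<\ell/p$. On each level compute $S(X,P)$ for all pairs of intervals with $X\ne\emptyset$, searching only inside the solution for the parent pair. Each level below the top has $O(\ell^2/b^2)$ problems of size $O(b)$. ∎

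Put $c=8\log_2(8k)$. A *stage with threshold* $\tau$ samples each element independently with probability $\min\{1,c/\tau\}$. It enlarges a set $X$ by at least those sampled $v$ whose *marginal* $\sigma(X\cup\{v\})-\sigma(X)$ is at most $\tau$. A *pass* consists of stages with thresholds $4k,2k,\dots,1$. A *round* consists of $\Theta(\log n)$ passes.

**Lemma 7.** If $X$ meets $K$ before a round, then it contains $K$ after the round with high probability.

*Proof.* Let $K'=K\setminus X$ at the start of a pass. Call $v\in K'$ *alive* as long as its marginal has been at most the threshold at the start of every stage. By (7), all of $K'$ is alive at first.

Consider a stage with sampling probability $q=c/\tau<1$. Let $Q$ be the alive set and $Y$ its sampled part. Put $g(Z)=\sigma(X\cup Z)-\sigma(X)$, with $X$ taken at the start of the stage. This function is nondecreasing and submodular, and $g(Q)\le2|K'|$. Therefore
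$$q\,\mathbb E\sum_{v\in Q}\big(g(Y\cup\{v\})-g(Y)\big)\le\mathbb E\sum_{v\in Y}\big(g(Y)-g(Y\setminus\{v\})\big)\le\mathbb E\,g(Y)\le2|K'|.$$
The stage adds all of $Y$, and further additions only lower marginals. So the expected number of alive elements whose marginal then exceeds $\tau/2$ is at most $4|K'|/c$.

There are $c/8$ stages, and a stage with $q=1$ adds every alive element. Hence a pass at least halves $|K\setminus X|$ in expectation. ∎

Fix a sufficiently small $\varepsilon=\Theta(1/\log n)$ and a sufficiently large $R=\Theta(\varepsilon^{-1}\log n)$.

**Lemma 8.** Suppose we have a tour of length $\tilde O(m)$ through $\tilde O(m/k)$ *terminals*, each with $\sigma(\{t\})=\tilde O(k)$. With load $\tilde O(m^2)$ we can discard the terminals with $\sigma(\{t\})>4k$ and assign each other terminal to one of several chains $X^0\subseteq\dots\subseteq X^R$, so that:

(a) $X^0$ contains the terminals assigned to the chain, and $\sigma(X^R)\le\Sigma$;

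(b) if $j<R$ and $X^j$ meets $K$, then $K\subseteq X^{j+1}$;

(c) the terminals of the *large* chains, those with $|X^R|>3m/4$, receive a new tour of length at most $\ell_0$.

The bounds $\Sigma,\ell_0=\tilde O(m)$ do not depend on the length of the given tour.

*Proof.* Compute all $\sigma(\{t\})$ by Lemma 6 with $P_1=\emptyset$. Each remaining terminal starts as a *cluster* $X$ with an estimate $e(X)=4k\ge\sigma(X)$.

We proceed in *levels*. Each level consists of $R$ rounds whose samples are shared by all clusters. Each occurrence of an element in a sample is a *token*, whose value is the threshold of its stage. Choose $W=\tilde O(m)$ to be at least $k$ times the number of terminals and, with high probability, at least the total token value of a level. Put $\Sigma=c'W\log n$ for a large constant $c'$. We will keep the sum of all estimates at most $\Sigma$.

Suppose a level starts with $p$ active clusters, and put $N=4W/p\ge4k$. Only clusters with $e(X)\le2\Sigma/p$ take part, which excludes at most $p/2$ of them.

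In each stage, divide the sample into at most $p$ batches $P$ of value at most $N$, and apply Lemma 6. A cluster $X$ *accepts* the tokens in $S(X,P)\cap P$, batch by batch. It adds their elements to $X$ and their values to $e(X)$. Once it has accepted value at least $N$ in this level, it is *full* and stops growing.

The set $S(X,P)\cap P$ is the largest minimizer of $\sigma(X\cup Y)-\tau|Y|$ over $Y\subseteq P$. So it contains every element of $P$ with marginal at most $\tau$, and adding it raises $\sigma$ by at most its value. By submodularity, $e(X)\ge\sigma(X)$ persists over several batches.

A participating cluster that never becomes full *retires*. Its states between the rounds form its chain, and Lemma 7 gives (b).

Among the full clusters, choose a maximal family with pairwise disjoint sets of accepted tokens. It has at most $W/N=p/4$ members. Each other full cluster $X$ shares a token, and hence an element, with a chosen cluster $X'$. Link a terminal of $X$ to one of $X'$ by an edge of length $e(X)+e(X')\le4\Sigma/p+4N$, which is a valid bound by (3). Then merge the linked clusters and add their estimates.

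At most $3p/4$ clusters remain active, so there are $O(\log n)$ levels. Each level adds at most $2Np=8W$ to the estimates, which justifies the choice of $\Sigma$. It also adds $O(\Sigma)$ to the total edge length. The terminals of each retired cluster are spanned by a tree of these edges.

There are $O(\Sigma/m)$ large chains, and their final sets intersect pairwise. Join their trees by edges of length at most $\Sigma$. A walk around the resulting tree gives the tour in (c). ∎

**Algorithm 2: SPLIT$(U)$.** Let $m=|U|$, and return if $m<k$.

1. Delete each element independently with probability $\varepsilon/(2k)$. Let $U'$ be the rest, and return if it is empty.

2. Apply Lemma 2 in $U'$ with $\beta=1/2$, and let $A$ be the $\delta$-closure of the result in $U'$. Call SPLIT$(U'\setminus A)$.

3. Put $\rho=\max\{(m+1)s(A),\delta\}$. If $\rho=0$, output $A$ and return. Otherwise make each element of $A$ a terminal with probability $\min\{1,\Theta(k^{-1}\log n)\}$, and list the terminals in any order.

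4. Apply Lemma 8 in $A$. While a large chain exists and $\rho\ge2\delta$, halve $\rho$ and apply it again to the new tour.

5. If the last application has a large chain, output the $\delta$-closure $A'$ of its final set in $A$, and call SPLIT$(A\setminus A')$.

6. Otherwise go through the chains that are not large, from all scales. For each, draw an independent $j\ge0$ with probability $\varepsilon(1-\varepsilon)^j$. Call SPLIT on the part of $X^{\min\{j,R\}}$ not taken by an earlier chain.

*The first tour is short.* Let $k'=\Theta(k\varepsilon^{-1}\log n)$. We claim that $\sigma(\{u,v\})\le k'+3$ at the first scale for all $u,v\in A$. This is clear if $m\le k'+2$.

Otherwise, for each $w\in U\setminus\{u,v\}$, let $S_w\subseteq U$ have least slack among the sets that contain $u,v$ and avoid $w$. Let $Y$ consist of $k'$ elements with the largest values $s(S_w)$. With high probability, for every pair $u,v$, Step 1 deletes an element of the corresponding $Y$. Since $A$ avoids that element, $s(S_w)\le s(A)$ for all $w\notin Y$.

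Intersect $A$ with all these $S_w$. The result contains $u,v$, has at most $k'+2$ elements, and has slack at most $(m+1)s(A)\le\rho$ by (3). This proves the claim, so the hypotheses of Lemma 8 hold at the first scale. At later scales the tour has length at most $2\ell_0$, and each terminal has $\sigma(\{t\})\le8k$.

*There are few scales.* Let $\eta$ be the least slack of a subset of $U'$ with at least $3|U'|/4$ elements. Step 2 gives $s(A)\le m(\eta+\delta)$. A large chain at scale $\rho$ implies $\eta\le\Sigma\rho$. So Step 4 continues only while $\rho\ge\max\{\eta/\Sigma,2\delta\}$, which is within a polynomial factor of the first scale. Hence there are $O(\log n)$ scales.

*Load and slack.* A call has load $\tilde O(m^2)$, and it recurses on disjoint sets of size at most $3m/4$. The total load is therefore $\tilde O(m^2)$, and the depth is $O(\log n)$. The outputs are disjoint. An output in Step 3 has zero slack, and one in Step 5 has slack at most $\Sigma\rho+\delta m=\tilde O(\delta|A'|)$.

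*The set $K$ survives.* Suppose that $K\subseteq U$. Step 1 hits $K$ with probability at most $\varepsilon$, and the closures in Steps 2 and 5 never cut it.

Suppose that Step 6 is reached with $K\subseteq A$. With high probability $K$ contains a terminal, and by (7) that terminal is never discarded. It is eventually assigned to a chain that is not large, so some set drawn in Step 6 meets $K$.

Consider the first chain for which this happens. The geometric distribution is memoryless. So, with probability $1-\varepsilon$, its index $j$ exceeds the first index at which the chain meets $K$. All indices are at most $R$ with high probability, and Lemma 8(b) then puts all of $K$ into this recursive call.

Thus each level of the recursion loses $K$ with probability at most $2\varepsilon+n^{-\Omega(1)}$. By the choice of $\varepsilon$, some output contains $K$ with probability at least $1/2$. ∎
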